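\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\bw}{\mathbf w}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\cc}{\mathsf c}
\newcommand{\bs}{\backslash}
\newcommand{\form}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tam}{Tam}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title{An extension of Tamari lattices to positive braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a word in the generators of an arbitrary Coxeter group, in which non-commuting letters alternate. For every positive braid $\bw$, we define a partial order $\Tam(Q,\bw)$ on the subwords of $Q$ that represent $\bw$. Special cases are the lattices $\Tam(v)$ of Pr\'eville-Ratelle and Viennot, Rubey's lattices of reduced pipe dreams, and the Cambrian and Fuss--Cambrian lattices.

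We prove that $\Tam(Q,\bw)$ is always a polygonal lattice. This extends the recently proved lattice conjecture of Rubey to all Coxeter groups and to non-reduced subwords. Reversing $Q$ gives the dual lattice, and cutting $Q$ in two gives a partition into intervals. When $\bw$ is reduced, the lattice is semidistributive and congruence uniform. In particular, Rubey's lattices are congruence uniform.

Examples show that neither the alternation of $Q$ nor, in the last statement, the reducedness of $\bw$ can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

This article extends the lattices $\Tam(v)$ of \cite{PRV} from lattice paths to positive braids of any Coxeter type. The construction and the results are in Section~\ref{sec:main}. Before that, Section~\ref{sec:defs} fixes the vocabulary and Section~\ref{sec:earlier} recalls what is known.

\subsection{Basic definitions}\label{sec:defs}

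Let $(W,S)$ be a Coxeter system with $S$ finite. The group $W$ may be infinite or non-crystallographic. For $s\ne t$ in $S$, let $m_{st}$ be the order of $st$ and put $\ka_{st}=2\cos(\pi/m_{st})$, with $\ka_{st}=2$ if $m_{st}=\infty$. The group acts on the real vector space $V$ with basis $(\al_s)_{s\in S}$ by $s\al_s=-\al_s$ and $s\al_t=\al_t+\ka_{st}\al_s$. The images of the $\al_s$ are the roots. Each root is positive or negative, and $\al_s$ is the only positive root that $s$ makes negative. For these and other standard facts see \cite{BjBr}.

A \emph{positive braid} is an element of the Artin monoid, that is, a word in $S$ up to the relations $sts\cdots=tst\cdots$, with $m_{st}<\infty$ letters on each side. It is \emph{reduced} if its words are reduced in $W$. Reduced braids thus correspond to the elements of $W$.

A word $Q=s_1s_2\cdots s_N$ is \emph{alternating} if, for any two non-commuting letters that occur in $Q$, their occurrences alternate (see \cite{CLS,BCCP}). A \emph{subword} of $Q$ is a set of positions $P\subseteq\{1,\dots,N\}$. The positions in $P$ are its \emph{crosses}, and the other positions are its \emph{bumps}. The letters at the crosses, read from left to right, represent a positive braid.

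All our lattices are finite. A lattice is \emph{polygonal} if, whenever two distinct elements cover $z$, the interval from $z$ to their join is the union of two chains that meet only at their ends, and if the dual condition holds. It is \emph{semidistributive} if $z\wedge y=z'\wedge y$ implies $(z\vee z')\wedge y=z\wedge y$, and dually. To a join-irreducible element $j$, with lower cover $j_*$, one associates the smallest congruence that identifies $j_*$ and $j$. The lattice is \emph{congruence uniform} if this map is injective, and if the same holds in the dual lattice.

\subsection{From paths to pipe dreams}\label{sec:earlier}

Pr\'eville-Ratelle and Viennot \cite{PRV} ordered the paths lying weakly above a lattice path $v$. They showed that the resulting poset $\Tam(v)$ is a lattice, that reflecting $v$ gives the dual lattice, and that these lattices partition the Tamari lattices into intervals.

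Rubey \cite{Rubey} ordered the reduced pipe dreams \cite{BB} of a permutation by generalized chute moves, and conjectured that this order is a lattice. Ceballos, Padrol and Sarmiento \cite[Theorem~5.9]{CPS} showed that every $\Tam(v)$ is one of Rubey's posets. The conjecture was proved in 2025 by Axelrod-Freed, Defant, Mularczyk, Nguyen and Tung \cite{ADMNT} and, independently, by Billey, McCausland and Minnerath \cite{BMM}. The first of these papers also proves semidistributivity and polygonality. These two results are the closest to ours. Both concern reduced pipe dreams for the symmetric group, and both rely on the geometry of the square grid.

The Tamari lattice has also been extended to all finite Coxeter groups, by the Cambrian lattices of Reading \cite{Cambrian}, and to their Artin monoids, by the Fuss--Cambrian lattices of Stump, Thomas and Williams \cite{STW}. The framing lattices of von Bell and Ceballos \cite{vBC} extend $\Tam(v)$ in yet another direction.

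The elements of Rubey's lattices and of Cambrian lattices are facets of subword complexes \cite{KM}. The natural order on such facets is generated by all increasing flips \cite{PS}, but it already fails to be a lattice for pipe dreams \cite{BCCP}. We will single out the flips that do give a lattice.

\subsection{Extension: the lattice $\Tam(Q,\bw)$}\label{sec:main}

Let $P$ be a subword of $Q$. By \emph{time} $j$ we mean the moment just before $s_j$ is read. A \emph{track} of $P$ is a sequence $(\ga_j)$ in $V$, indexed by consecutive times, such that
\[
\ga_{j+1}=s_j\ga_j\quad\text{if $j$ is a cross},\qquad \ga_{j+1}=\ga_j\quad\text{if $j$ is a bump}.
\]
The track is \emph{free} if, at each bump $j$ that it passes, the coefficient of $\al_{s_j}$ in $\ga_j$ is zero.

Let $p$ be a cross and $q>p$ a bump. We call $(p,q)$ a \emph{move} from $P$ if there is a free track of positive roots
\[
\al_{s_p}=\ga_{p+1},\ \ga_{p+2},\ \dots,\ \ga_q=\al_{s_q}.
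\]
The move has \emph{source} $p$ and \emph{target} $q$, and it leads to $(P\setminus\{p\})\cup\{q\}$. Moves increase the sum of the crosses, so they generate a partial order on the subwords of $Q$. We write $\Tam(Q,\bw)$ for the subposet of the subwords that represent $\bw$, and we use this notation only when there is at least one.

\begin{Theorem}\label{thm:lattice}
Let $Q$ be an alternating word for any Coxeter system. Moves preserve the braid represented by a subword. For every positive braid $\bw$, the poset $\Tam(Q,\bw)$ is a polygonal lattice whose covering relations are the moves.
\end{Theorem}

Let us see what this says for pipe dreams. Write the transposition $(k,k+1)$ in each box $(i,j)$ of the staircase $i+j\le n$, where $k=i+j-1$. Read the rows from bottom to top, each from left to right. This word is alternating, and its subwords are the pipe dreams, reduced or not.

The track that starts at a cross records the positions of the two pipes leaving it. We get a move exactly when these pipes next meet at a bump, and every other tile whose two strands lie weakly between them is a cross. A second turn of either pipe would violate this condition, so each pipe turns exactly once. The two pipes therefore bound a rectangle filled with crosses, except at its northwest, northeast and southeast corners. This is Rubey's move, in the direction used in \cite{BMM}.

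For reduced $\bw$ we thus recover the lattice theorem of \cite{ADMNT,BMM}, and with it that of \cite{PRV}. For arbitrary $\bw$ we find that the set of \emph{all} pipe dreams is a disjoint union of lattices. The Cambrian cases are treated in Section~\ref{sec:connections}.

Let $\overleftarrow{Q}$ and $\overleftarrow{\bw}$ denote the reversals of $Q$ and $\bw$. For the staircase, reversal amounts to transposition.

\begin{Theorem}\label{thm:dual}
For $Q$ alternating, $\Tam(\overleftarrow{Q},\overleftarrow{\bw})$ is isomorphic to the dual of $\Tam(Q,\bw)$.
\end{Theorem}

\begin{Theorem}\label{thm:partition}
If $Q=Q_1Q_2$ is alternating, then $\Tam(Q,\bw)$ is a disjoint union of intervals
\[
\Tam(Q,\bw)=\bigcup_{\bu\bv=\bw}I(\bu,\bv),\qquad I(\bu,\bv)\cong\Tam(Q_1,\bu)\times\Tam(Q_2,\bv),
\]
where $\bu$ and $\bv$ range over the braids represented by subwords of $Q_1$ and $Q_2$.
\end{Theorem}

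\begin{Theorem}\label{thm:uniform}
If $Q$ is alternating and $\bw$ is reduced, then $\Tam(Q,\bw)$ is semidistributive and congruence uniform.
\end{Theorem}

To our knowledge, congruence uniformity is new even for Rubey's lattices.

\subsection{Outline}

Section~\ref{sec:graded} labels each move with a graded root. Section~\ref{sec:polygons} completes any two moves to a polygon. In Section~\ref{sec:joins} we pass from polygons to joins, and in Section~\ref{sec:braids} we identify the connected components of the order. The four theorems are proved in Section~\ref{sec:proofs}. Section~\ref{sec:connections} contains the Cambrian cases, the two counterexamples and some questions.

\section{Graded roots}\label{sec:graded}

From now on $Q$ is alternating. Passing to a parabolic subgroup, we may assume that every letter of $S$ occurs in $Q$. We will grade the root function of \cite{CLS} by means of the generalized Burau representation and its Hermitian form, which in type $A$ is due to Squier \cite{Squier}.

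Let $R=\R[x,x^{-1}]$, with the involution $\bar x=x^{-1}$, and let $E=V\otimes R$. Define a form on $E$, antilinear in the first argument and linear in the second, by
\[
\form{\al_s}{\al_s}=1+x^{-1},\qquad \form{\al_s}{\al_t}=-\ka_{st},\qquad \form{\al_t}{\al_s}=-\ka_{st}x^{-1},
\]
where the first $s$ in $Q$ precedes the first $t$. Then
\begin{equation}\label{eq:herm}
\form{\eta}{\xi}=x^{-1}\overline{\form{\xi}{\eta}}.
\end{equation}
For $\xi$ with $\form\xi\xi=1+x^{-1}$, put $\tau_\xi(\eta)=\eta-\form\xi\eta\,\xi$. A direct expansion using \eqref{eq:herm} shows that $\tau_\xi$ preserves the form and that
\[
\tau_\xi(\xi)=-x^{-1}\xi,\qquad \tau_\xi^{-1}(\eta)=\eta-x\form\xi\eta\,\xi,\qquad \tau_{x\xi}=\tau_\xi,\qquad U\tau_\xi U^{-1}=\tau_{U\xi}
\]
for every invertible $R$-linear isometry $U$.

Let $k_j(s)$ be the number of occurrences of $s$ before position $j$. The \emph{lift} at time $j$ of $\beta=\sum\beta_s\al_s\in V$ is
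\[
\beta^{(j)}=\sum_s\beta_s\,x^{k_j(s)}\al_s .
\]
Let $E_j$ be the $\R[x]$-span of the lifts at time $j$. Put $e_j=\al_{s_j}^{(j)}$ and $T_j=\tau_{e_j}$. Then $\al_{s_j}^{(j+1)}=xe_j$ and $E_j=\R e_j\oplus E_{j+1}$. The next lemma is where alternation enters.

\begin{Lemma}\label{lem:lift}
Let $\beta\in V$, $\mu=\beta_{s_j}$ and $\nu=\sum_{t\ne s_j}\ka_{s_jt}\beta_t$, so that $s_j\beta=\beta+(\nu-2\mu)\al_{s_j}$. Then
\begin{enumerate}
\item[(i)] $\form{e_j}{\beta^{(j)}}=\mu-\nu+\mu x^{-1}$ and $\form{e_j}{\beta^{(j+1)}}=\mu-\nu+\mu x$;
\item[(ii)] $T_j\beta^{(j+1)}=(s_j\beta)^{(j)}$, and hence $T_jE_{j+1}=E_j$;
\item[(iii)] the conditions $\mu=0$, $\beta^{(j+1)}=\beta^{(j)}$ and $\beta^{(j)}\in E_{j+1}$ are equivalent.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose that $t$ does not commute with $s=s_j$. By alternation, $k_j(t)-k_j(s)$ is $0$ if $s$ appears first in $Q$, and $1$ otherwise. Hence $\form{e_j}{\al_t^{(j)}}=-\ka_{st}$, and this also holds if $t\neq s$ commutes with $s$. Since $\beta^{(j+1)}=\beta^{(j)}+\mu(x-1)e_j$, the three statements follow.
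\end{proof}

For a subword $P$, let $\Pi_j=\Pi_j^P$ be the product, from left to right, of the $T_i$ over the crosses $i<j$. The \emph{graded root} at position $j$ is
\[
\rho_P(j)=\Pi_j^P e_j\in E_1 .
\]
If $\ga$ is a free track, Lemma~\ref{lem:lift} shows that $\widehat\ga=\Pi_j\ga_j^{(j)}$ does not depend on $j$. For two free tracks, it follows that
\begin{equation}\label{eq:const}
\form{\ga_j^{(j)}}{\de_j^{(j)}}=\form{\widehat\ga}{\widehat\de}\quad\text{at every common time $j$.}
\end{equation}
The \emph{label} of a move $a=(p,q)$ from $P$ is $\la(a)=\rho_P(p)$.

\begin{Lemma}\label{lem:label}
Let $(p,q)$ be a move from $P$ to $P'$, with label $\la$ and track $\ga$. Then
\[
\widehat\ga=\rho_P(q)=-\la,\qquad \rho_{P'}(p)=\la .
\]
We have $\Pi_j^{P'}=\tau_\la^{-1}\Pi_j^P$ for $p<j\le q$, and $\Pi_j^{P'}=\Pi_j^P$ for all other $j$. If $j$ is a bump of both $P$ and $P'$, then $\rho_{P'}(j)-\rho_P(j)\in\R\la$.
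\end{Lemma}

\begin{proof}
Computing $\widehat\ga$ at times $q$ and $p+1$ gives $\rho_P(q)=\Pi_pT_p(xe_p)=-\la$. Let $U$ be the product of the $T_i$ over the crosses strictly between $p$ and $q$. The same equality reads $Ue_q=xe_p$, so $UT_q=T_pU$. Together with $\Pi_pT_p=\tau_\la\Pi_p$, this gives the formulas for $\Pi_j^{P'}$ and $\rho_{P'}(p)$.

If $j$ is a bump with $p<j<q$, then $\form{\rho_P(j)}{\la}=-\form{e_j}{\ga_j^{(j)}}$ is a real number $\nu$, by Lemma~\ref{lem:lift}(i). By \eqref{eq:herm}, $\rho_{P'}(j)=\tau_\la^{-1}\rho_P(j)=\rho_P(j)-\nu\la$.
\end{proof}

\begin{Lemma}\label{lem:indep}
For every subword $P$,
\[
E_1=\Pi^P_{N+1}E_{N+1}\ \oplus\bigoplus_{j\notin P}\R\rho_P(j).
\]
In particular, the graded roots of the bumps are linearly independent over $\R$.
\end{Lemma}

\begin{proof}
The space $\Pi_jE_j$ equals $\Pi_{j+1}E_{j+1}$ if $j$ is a cross, and $\R\rho_P(j)\oplus\Pi_{j+1}E_{j+1}$ if $j$ is a bump.
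\end{proof}

A move from $P$ is determined by its source: the target is the first bump $j$ at which the track involves $\al_{s_j}$. It is also determined by its target: following the track backwards, the source is the first cross $j$ with $\ga_{j+1}=\al_{s_j}$. By Lemmas~\ref{lem:label} and~\ref{lem:indep}, the moves from $P$ therefore have linearly independent labels.

Finally, the definition of a move is symmetric. Reading the track backwards turns a move from $P$ to $P'$ in $Q$ into a move from $P'$ to $P$ in $\overleftarrow{Q}$.

\section{The polygon of two moves}\label{sec:polygons}

A \emph{path} is a sequence of consecutive moves, written from left to right. The following proposition replaces, for subwords that need not be reduced, the restriction to dihedral subsystems used in \cite{PS}.

\begin{Proposition}\label{prop:polygon}
Let $a=(p,q)$ and $b=(p',q')$ be moves from $P$, with $q<q'$. There are an integer $m\ge2$ and two paths from $P$ with the same end, as follows.
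\begin{enumerate}
\item[(i)] The \emph{short side} is $ab^*$, where $b^*$ has target $q'$ and label $\la(b)$.
\item[(ii)] The \emph{long side} is $b_0b_1\cdots b_{m-1}$, with $b_0=b$. Its targets are at most $q'$, and
\[
\la(b_k)=[k]\,\la(a)+[k+1]\,\la(b),\qquad\text{where } [k]=\frac{\sin(k\pi/m)}{\sin(\pi/m)}.
\]
\end{enumerate}
We call this pair of paths the \emph{polygon} of $a$ and $b$. The reversal of a polygon of $Q$ is a polygon of $\overleftarrow{Q}$.
\end{Proposition}

Note that $\la(b_{m-1})=\la(a)$, and that $[k]\ge1$ for $0<k<m$.

\begin{proof}
Let $\ga$ and $\de$ be the tracks of $a$ and $b$. Since $p\neq p'$, there are three cases.

\smallskip
\emph{Disjoint moves: $q<p'$.} Neither move affects the track of the other, nor, by Lemma~\ref{lem:label}, its label. We get a square, with $m=2$.

\smallskip
In the other two cases $\de$ passes the bump $q$. By \eqref{eq:const} and Lemma~\ref{lem:lift}(i),
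\begin{equation}\label{eq:kappa}
\form{\widehat\ga}{\widehat\de}=\form{e_q}{\de_q^{(q)}}=-\ka,\qquad s_q\de_q=\de_q+\ka\al_{s_q},
\end{equation}
for some real number $\ka\ge0$.

\smallskip
\emph{Nested moves: $p'<p$.} At time $p+1$, equation \eqref{eq:const} gives $\form{e_p}{\de_{p+1}^{(p+1)}}=-\ka x$. By Lemma~\ref{lem:lift}(i), the coefficient of $\al_{s_p}$ in the positive root $\de_{p+1}$ is $-\ka$. Hence $\ka=0$. It follows that $\de_{p+1}$ does not involve $\al_{s_p}$ and is fixed by $s_p$, and that $\de_q$ does not involve $\al_{s_q}$ and is fixed by $s_q$.

So $\de$ remains a free track after $a$, and $(p',q')$ remains a move with the same label. After $b$, the pair $(p,q)$ clearly remains a move. Its label is $\tau_{\la(b)}^{-1}\la(a)$, which equals $\la(a)$ because $\ka=0$. We again get a square.

\smallskip
\emph{Crossing moves: $p<p'<q$.} Define numbers by $[0]=0$, $[1]=1$ and $[k+1]=\ka[k]-[k-1]$. They satisfy $[k]^2=1+[k-1][k+1]$. Put $z_0=q'$, $z_1=q$ and $z_2=p'$. We will construct further crosses $z_3>z_4>\cdots$ of $P$ such that $b_k=(z_{k+2},z_k)$ is a move from
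\[
P_k=(P\cup\{z_0,z_1\})\setminus\{z_k,z_{k+1}\}
\]
to $P_{k+1}$. Note that $P_0=P$ and $b_0=b$.

At stage $k\ge1$, suppose that $z_0>\dots>z_{k+1}>p$ and $b_0,\dots,b_{k-1}$ have been found, and that $[1],\dots,[k]$ are positive. Put $B=\al_{s_{z_{k+1}}}$, and suppose also that:
\begin{enumerate}
\item[(a)] the track of $P$ that ends with $\al_{s_{z_k}}$ at time $z_k$ is positive and free back to time $z_{k+1}+1$, and we call $A$ its value at that time;
\item[(b)] $A$ does not involve $B$, and $s_{z_{k+1}}A=A+\ka B$;
\item[(c)] $\ga_{z_{k+1}}=[k]A+[k+1]B$.
\end{enumerate}
This holds for $k=1$, with $A=\ga_{p'+1}$. Indeed, \eqref{eq:herm} and \eqref{eq:kappa} give $\form{\widehat\de}{\widehat\ga}=-\ka x^{-1}$. At time $p'+1$ this reads $\form{e_{p'}}{A^{(p'+1)}}=-\ka$, which is (b) by Lemma~\ref{lem:lift}(i), and (c) follows.

By (b), the track in (a) passes freely the bump $z_{k+1}$ of $P_k$. Let $A_j$ and $B_j$, for $j\le z_{k+1}$, be the tracks of $P$ that end with $A$ and $B$ at time $z_{k+1}$. Then $\ga_j=[k]A_j+[k+1]B_j$ for $p<j\le z_{k+1}$. Moreover $[k+1]\ge0$, since it is a coefficient of the positive root $\ga_{z_{k+1}}$.

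If $[k+1]=0$, put $m=k+1$ and $z_{m+1}=p$. The vanishing of $[m]$ and the positivity of the earlier terms force $\ka=2\cos(\pi/m)$. So the numbers $[i]$ are those of the statement, and $[k]=1$. Thus $A_j=\ga_j$, the pair $b_k=(p,z_k)$ is a move from $P_k$, and the construction stops.

If $[k+1]>0$, then $\ka>0$. The linearly independent roots $A_{p+1}$ and $B_{p+1}$ are not both positive, because a positive combination of them equals $\al_{s_p}$. So there is a largest cross $z$, with $p<z<z_{k+1}$, such that $A_{z+1}$ or $B_{z+1}$ equals $\al_{s_z}$. Both tracks are positive back to time $z+1$. As $\ga$ is free, both are free on this range. By (b) and \eqref{eq:const},
\[
\form{B_{z+1}^{(z+1)}}{A_{z+1}^{(z+1)}}=-\ka .
\]
If $B_{z+1}$ were $\al_{s_z}$, Lemma~\ref{lem:lift}(i) would give the coefficient $-\ka<0$ to $\al_{s_z}$ in $A_{z+1}$. Hence $A_{z+1}=\al_{s_z}$, and $b_k=(z,z_k)$ is a move from $P_k$. We put $z_{k+2}=z$.

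By \eqref{eq:herm} we now have $\form{e_z}{B_{z+1}^{(z+1)}}=-\ka$. So (a) and (b) hold at stage $k+1$, with $B_{z+1}$ as the new $A$. Condition (c) holds too:
\[
\ga_z=s_z\bigl([k]\al_{s_z}+[k+1]B_{z+1}\bigr)=[k+1]B_{z+1}+[k+2]\al_{s_z}.
\]
Since the $z_k$ decrease, the construction stops, and we have built the long side.

To find its labels, lift (c) at time $z_{k+1}$ and apply $\Pi_{z_{k+1}}$. This operator is the same for $P$, $P_{k-1}$ and $P_k$. By Lemma~\ref{lem:label} we obtain
\[
-\la(a)=-[k]\,\la(b_k)+[k+1]\,\la(b_{k-1}).
\]
The formula in (ii) follows by induction, using $[k]^2=1+[k-1][k+1]$.

For the short side, let $\de^k$ be the track of $b_k$, defined for $z_{k+2}<j\le z_k$. After the move $a$, the positions $z_1,\dots,z_m$ are all crosses. Consider the sequence equal to $\de^0_j$ for $z_1<j\le z_0$, and to
\[
[k]\,\de^{k-1}_j+[k+1]\,\de^k_j\qquad\text{for } z_{k+1}<j\le z_k,\quad 1\le k\le m-1 .
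\]
By \eqref{eq:kappa}, (b) and the recurrence for $[k]$, it obeys the rule for a track at $z_1,\dots,z_{m-1}$. It is positive and free because the $\de^k$ are. Since $[m]=0$ and $[m-1]=1$, its value at time $z_m+1$ is $\al_{s_{z_m}}$. So $b^*=(z_m,z_0)$ is a move, and it leads to $P_m$. Its label is $\la(b)$, because $a$ does not change the graded root at $q'$.

\smallskip
It remains to reverse the polygon. This is immediate for disjoint or nested moves. In the crossing case, the reversals of $b^*$ and $b_{m-1}$ are crossing moves of $\overleftarrow{Q}$. In the construction above, each move of the long side from the third on has as its target the source of the move two steps earlier, and a move is determined by its target. The construction for $\overleftarrow{Q}$ therefore retraces $b_{m-1},\dots,b_0$, and it stops when the source is $z_0$. Likewise its short side retraces $b^*$ and $a$.
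\end{proof}

\section{From polygons to joins}\label{sec:joins}

This section follows the method of Garside \cite{Garside}, in the form of Dehornoy's cube condition \cite{Foundations}. The labels allow us to check that condition without a case analysis.

For distinct moves $a,b$ from the same subword, we write the two sides of their polygon as $a(a\bs b)$ and $b(b\bs a)$. Two paths are \emph{equivalent}, written $f\equiv g$, if one passes from $f$ to $g$ by repeatedly replacing one side of a polygon by the other. We call $g$ a \emph{multiple} of $f$ if $g\equiv fh$ for some path $h$.

Let $K$ be the real cone spanned by the labels of some moves from one subword. Let $G_K$ be the graph of all moves whose label lies in $K$. If $a$ and $b$ are in $G_K$, so is their polygon. Each side of a polygon contains both labels $\la(a)$ and $\la(b)$. Hence a path equivalent to a path of $G_K$ lies in $G_K$.

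\begin{Lemma}\label{lem:newman}
In $G_K$, and in the graph of all moves, any two maximal paths from a given subword are equivalent.
\end{Lemma}

\begin{proof}
This is Newman's argument, by downward induction on the subword. If the paths start with the same move, we apply the induction hypothesis. If they start with $a\ne b$, choose a maximal path $h$ from the top of the polygon. By induction, the two paths are equivalent to $a(a\bs b)h$ and $b(b\bs a)h$.
\end{proof}

\begin{Lemma}\label{lem:cube}
Let $a,b,c$ be distinct moves from $P$, and let $K$ be spanned by their labels. A path of $G_K$ that is a multiple of $a$, of $b$ and of $c$ is maximal in $G_K$.
\end{Lemma}

\begin{proof}
Call the three labels \emph{extreme}. They are linearly independent. In a polygon of $G_K$, the two initial labels occur once on each side, and the other labels are positive combinations of two independent vectors of $K$, so they are not extreme. The number of occurrences of each extreme label along a path of $G_K$ is therefore invariant under equivalence.

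Suppose that the targets of $a,b,c$ increase in this order. By Proposition~\ref{prop:polygon}(i), a move survives, with the same target and label, any move with a smaller target. So there is a path $ab^*c^*$ from $P$ with labels $\la(a),\la(b),\la(c)$. Let $M$ be its end.

We claim that each extreme label is carried by a move ending at $M$. For $\la(c)$ take $c^*$. For $\la(b)$ take the last move of the long side of the polygon whose short side is $b^*c^*$. For $\la(a)$, note that $c$ survives all along the long side of the polygon of $a$ and $b$. The last move $a'$ of that side has label $\la(a)$, and $a'c^*$ is the short side of a polygon. The long side of this polygon ends at $M$ with the label $\la(a)$.

By Lemma~\ref{lem:label}, three bumps of $M$ have the graded roots $\la(a),\la(b),\la(c)$. By Lemma~\ref{lem:indep}, no other bump of $M$ has its graded root in the linear span of $K$. Consequently no move of $G_K$ starts at $M$, and every move of $G_K$ that ends at $M$ has an extreme label. By Lemma~\ref{lem:newman}, every maximal path of $G_K$ from $P$ ends at $M$, contains each extreme label exactly once, and finishes with an extreme label.

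A path as in the statement already contains the three extreme labels. So it cannot be extended in $G_K$.
\end{proof}

\begin{Proposition}\label{prop:garside}
Let $P$ be a subword.
\begin{enumerate}
\item[(i)] Let $a,b$ be moves from $P$, and suppose that $af\equiv bg$. If $a=b$, then $f\equiv g$. If $a\ne b$, then $f\equiv(a\bs b)h$ and $g\equiv(b\bs a)h$ for some path $h$.
\item[(ii)] Any two paths $f,g$ from $P$ have a common multiple $f\vee g$ of which all their common multiples are multiples.
\end{enumerate}
\end{Proposition}

\begin{proof}
We use downward induction on $P$. By (i), we may then cancel on the left any path that starts strictly above $P$.

For (i), write $af\sim bg$ when the conclusion holds. This relation is reflexive and symmetric, and it holds for paths that differ by one polygon. So it suffices to prove that it is transitive. Suppose that $af\sim ck$ and $ck\sim bg$. The cases $c=a$ and $c=b$ are immediate. Otherwise
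\[
f\equiv(a\bs c)h_1,\qquad k\equiv(c\bs a)h_1\equiv(c\bs b)h_2,\qquad g\equiv(b\bs c)h_2
\]
for some $h_1,h_2$. If $a=b$, cancellation gives $h_1\equiv h_2$, and so $f\equiv g$.

Let now $a,b,c$ be distinct, and let $K$ be spanned by their labels. Write
\[
\ell=(c\bs a)\vee(c\bs b)\equiv(c\bs a)k_1\equiv(c\bs b)k_2,\qquad k\equiv\ell h .
\]
Cancellation gives $h_1\equiv k_1h$ and $h_2\equiv k_2h$. By Lemma~\ref{lem:newman}, a maximal path of $G_K$ from the end of $c$ is a multiple of $c\bs a$ and of $c\bs b$, hence of $\ell$. So $\ell$, $k_1$ and $k_2$ lie in $G_K$.

The path $c\ell$ is a multiple of $a$, $b$ and $c$, so it is maximal in $G_K$ by Lemma~\ref{lem:cube}. Thus $(a\bs c)k_1$ and $(b\bs c)k_2$ are maximal in $G_K$. Let $r$ be a maximal path of $G_K$ from the top of the polygon of $a$ and $b$. By Lemma~\ref{lem:newman},
\[
f\equiv(a\bs c)k_1h\equiv(a\bs b)rh,\qquad g\equiv(b\bs c)k_2h\equiv(b\bs a)rh .
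\]
This proves (i).

For (ii), we may assume that $f=af'$ and $g=bg'$ are not empty. If $a=b$, take $a(f'\vee g')$. Otherwise, by (i), every common multiple has the form $dh$ with $d=a(a\bs b)$. Write $f'\vee(a\bs b)\equiv(a\bs b)f''$ and $g'\vee(b\bs a)\equiv(b\bs a)g''$. By cancellation, $dh$ is a common multiple of $f$ and $g$ if and only if $h$ is a common multiple of $f''$ and $g''$. So we may take $d(f''\vee g'')$.
\end{proof}

\begin{Corollary}\label{cor:components}
Each connected component of the poset of subwords of $Q$ is a polygonal lattice whose covering relations are the moves.
\end{Corollary}

\begin{proof}
Reversal preserves polygons, so Proposition~\ref{prop:garside}(i) for $\overleftarrow{Q}$ allows us to cancel on the right. Let $f$ and $g$ have the same start and the same end, and let $h$ be a maximal path from that end. Then $fh\equiv gh$ by Lemma~\ref{lem:newman}, and so $f\equiv g$.

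Now let $f_1,f_2$ be paths from $P$ to $P_1,P_2$. By what precedes, a path from $P$ to a common upper bound of $P_1$ and $P_2$ is a multiple of both $f_1$ and $f_2$. So the end of $f_1\vee f_2$ is the join of $P_1$ and $P_2$.

By Lemma~\ref{lem:newman}, each subword lies below exactly one maximal element, and a move does not change this element. So each component has a greatest element and, by reversal, a least element. Hence it is a lattice.

A move $a$ is a covering relation, since Proposition~\ref{prop:garside}(i) rules out $a\equiv bg$ with $g$ not empty. The same statement shows that the join of the ends of two moves $a,b$ from $P$ is the top of their polygon.

Every path from $P$ to this top lies in $G_K$, where $K$ is spanned by $\la(a)$ and $\la(b)$. The only moves of $G_K$ from $P$ are $a$ and $b$. At an intermediate vertex of a side, the source of the incoming move is a bump with graded root in $K$, and the target of the outgoing move is a bump with graded root in $-K$. These two bumps are distinct, and by Lemma~\ref{lem:indep} no other bump has its graded root in the plane of $K$. So the outgoing move is the only move of $G_K$ from that vertex. The interval therefore consists of the two sides. The dual condition follows by reversal.
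\end{proof}

\section{Moves and braids}\label{sec:braids}

Let $\cc$ be the word that lists the letters of $Q$ in the order of their last occurrences. The words $Q\cc^n$ are alternating. They have the same form as $Q$, and the same moves between subwords of $Q$. So we may lengthen $Q$ when needed. We use two elementary kinds of moves.

A \emph{slide} takes a cross to the next occurrence of its letter, when there is no cross in between.

For the second kind, let $m=m_{st}$ be finite, and take $m+1$ consecutive occurrences of the letters $s,t$ in $\cc^n$. Suppose that the first $m$ are crosses, and that there is no other cross in this range. The track starting at the first one stays positive in the plane of $\al_s$ and $\al_t$, so it is free. It ends with the simple root of the last occurrence. We call this a \emph{braid move}, since it replaces $sts\cdots$ by $tst\cdots$.

\begin{Proposition}\label{prop:braid}
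Two subwords of $Q$ are in the same connected component if and only if they represent the same braid.
\end{Proposition}

\begin{proof}
Let $(p,q)$ be a move, and let $u$ be the word of the crosses strictly between $p$ and $q$. We prove that $s_pu=us_q$ in the Artin monoid, by induction on the length of $u$. This is clear if $u$ is empty.

Otherwise, erase the crosses outside $[p,q]$. Let $r$ be the last cross and $(r,r')$ its slide. We have $r'\ne q$, because a move is determined by its target. If $r'<q$, the two moves are nested, and after the slide $(p,q)$ is still a move with the same word $u$. We may therefore assume that $r'>q$. We are then in the crossing case of Proposition~\ref{prop:polygon}, with $z_1=q$, $z_2=r$, $z_{m+1}=p$ and $\ka=\ka_{s_qs_r}$. In particular $m=m_{s_qs_r}$.

Let $u_k$ be the word of the crosses strictly between $z_{k+1}$ and $z_k$, so that $u_1$ is empty. For $1\le k\le m-1$, the induction hypothesis applies to the move $b_k$ and gives
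\[
s_{z_{k+2}}u_{k+1}u_k=u_{k+1}u_ks_{z_k}.
\]
Put $v_k=u_{k-1}\cdots u_1$. Let $t_k$ be $s_q$ for $k$ odd and $s_r$ for $k$ even. By induction on $k$ we get $s_{z_k}v_k=v_kt_k$ for $1\le k\le m+1$. Hence
\[
s_pu=v_{m+1}\,t_{m+1}t_m\cdots t_2,\qquad us_q=v_{m+1}\,t_m\cdots t_2t_1,
\]
and these are equal by the braid relation between $s_q$ and $s_r$.

Conversely, let $P$ and $P'$ represent the same braid, and work in $Q\cc^n$ with $n$ large. Two subwords that spell the same word are connected: slide their crosses, starting with the last one, to a common placement far to the right. Two words that differ by a braid relation have placements that differ by a braid move. So $P$ and $P'$ lie in one component for $Q\cc^n$.

By Corollary~\ref{cor:components}, this component has a least element. Moves send crosses to the right, so the paths from this element to $P$ and to $P'$ consist of subwords of $Q$.
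\end{proof}

By Lemma~\ref{lem:label}, it follows that $\Pi_{N+1}^P$ depends only on the braid of $P$. In particular, the operators $\tau_s=\tau_{\al_s}$ satisfy the braid relations. We end this section with two consequences.

\begin{Lemma}\label{lem:flip}
Let $p$ be a cross and $q>p$ a bump of $P$, such that $P$ and $(P\setminus\{p\})\cup\{q\}$ represent the same braid. If $\rho_P(q)\notin xE_1$, then there is a move $(r,q)$ from $P$ with $r\ge p$.
\end{Lemma}

\begin{proof}
For $p<j\le q$, let $U_j$ be the product of the $T_i$ over the crosses in $[j,q)$, and put $\eta_j=U_je_q\in E_j$. The hypothesis gives $T_pU_{p+1}=U_{p+1}T_q$. So $\tau_{e_p}=\tau_\xi$, where $\xi=\eta_{p+1}$.

Evaluating at $\xi$ shows that $(1+x^{-1})\xi\in Re_p$, so $\xi=\varphi e_p$ with $\varphi\in R$. Since $\form\xi\xi=\form{e_p}{e_p}$, we have $\bar\varphi\varphi=1$, that is, $\varphi=\pm x^d$. Moreover $d\ge1$, because $\xi\in E_{p+1}$. Now $\rho_P(q)=\mp x^{d-1}\rho_P(p)$ is not in $xE_1$, so $d=1$.

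Thus $\eta_{p+1}$ is the lift of $\pm\al_{s_p}$ at time $p+1$. Suppose that $\eta_j=\ga_j^{(j)}$ with $\ga_j\in V$ and $j<q$. If $j$ is a cross, then $\eta_{j+1}=(s_j\ga_j)^{(j+1)}$ by Lemma~\ref{lem:lift}(ii). If $j$ is a bump, then $\eta_j=\eta_{j+1}\in E_{j+1}$. By Lemma~\ref{lem:lift}(iii), $\ga_j$ does not involve $\al_{s_j}$ and $\eta_{j+1}=\ga_j^{(j+1)}$.

We obtain a free track from $\pm\al_{s_p}$ to $\al_{s_q}$. Following it backwards, we meet a first cross $r\ge p$ with $\ga_{r+1}=\al_{s_r}$, and $(r,q)$ is a move.
\end{proof}

\begin{Lemma}\label{lem:positive}
If $t_1\cdots t_lt$ is a reduced word, then $\tau_{t_1}\cdots\tau_{t_l}\al_t$ has nonnegative coefficients in the basis $(x^i\al_s)$.
\end{Lemma}

\begin{proof}
We use the usual reduction to rank two, by induction on $l$. The operator depends only on $v=t_1\cdots t_l\in W$, so we denote it by $\tau_v$. For $l>0$, put $s=t_l$. Write $v=v'v''$, where $v''$ is in the subgroup generated by $s$ and $t$, and $v'$ is the shortest element of its coset. Then $v'$ is shorter than $v$, and the products $v's$, $v't$ and $v''t$ are reduced.

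Place the word $v''t$ on consecutive occurrences of $s$ and $t$ in $\cc^n$. Lemma~\ref{lem:lift} shows that, up to a power of $x$, the vector $\tau_{v''}\al_t$ is a lift of the positive root $v''\al_t\in\R\al_s+\R\al_t$. We conclude by applying the induction hypothesis to $\tau_{v'}\al_s$ and $\tau_{v'}\al_t$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
By Proposition~\ref{prop:braid}, the posets $\Tam(Q,\bw)$ are the connected components of the poset of subwords. Corollary~\ref{cor:components} applies to each of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
The map $j\mapsto N+1-j$ on positions reverses both the braid of a subword and the direction of every move.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
Let $I(\bu,\bv)$ consist of the subwords whose parts in $Q_1$ and $Q_2$ represent $\bu$ and $\bv$. No move increases the number of crosses in $Q_1$. So a path between two elements of $I(\bu,\bv)$ uses only moves inside $Q_1$ or inside $Q_2$, and these preserve $\bu$ and $\bv$.

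Therefore $I(\bu,\bv)$ is order-convex and isomorphic to $\Tam(Q_1,\bu)\times\Tam(Q_2,\bv)$. It has a least and a greatest element by Theorem~\ref{thm:lattice}, so it is an interval.
\end{proof}

For the last theorem we need two known facts. In a polygon, the bottom edge of one side and the top edge of the other side are \emph{opposite}. The edges that are neither bottom nor top edges are \emph{inner}. A bottom or top edge \emph{forces} its opposite edge and all the inner edges.
\begin{enumerate}
\item[(F1)] In a polygonal lattice, the congruence generated by a set of edges contracts exactly the edges obtained from them by repeated forcing \cite[Theorem~9-6.5]{Regions}.
\item[(F2)] A lattice satisfies the semidistributive law of Section~\ref{sec:defs} if and only if, for each covering relation $P\lessdot P'$, the set $\{Z: Z\wedge P'=P\}$ is closed under joins \cite[Theorem~2.56]{FJN}.
\end{enumerate}
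By Proposition~\ref{prop:polygon}, opposite edges have the same label. The label of an inner edge is a combination of the two bottom labels with coefficients at least $1$.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Let $L=\Tam(Q,\bw)$. By Lemma~\ref{lem:positive}, all labels in $L$ have nonnegative coefficients.

We prove semidistributivity by induction on $N$. By Theorem~\ref{thm:dual}, one of the two laws suffices. Let $L_1$ be the set of the subwords in $L$ that contain position $1$, and let $L_0$ be its complement. Then $L_1$ is a lower set and $L_0$ is an upper set. By Theorem~\ref{thm:partition}, each is empty or an interval, and it is then isomorphic to the lattice of a reduced braid for $s_2\cdots s_N$. Both are semidistributive by induction, and we may assume that neither is empty.

For a move $a$, let $y(a)\ge0$ be the coefficient of $e_1$ in $\la(a)$. The set of moves with $y>0$ is closed under forcing. By (F1), it is the set of edges contracted by a congruence $\Theta$. A move from $L_1$ to $L_0$ has label $e_1$, so it is contracted. A move inside $L_0$ has its label in $E_2$, so it is not. In particular, each class of $\Theta$ contains at most one element of $L_0$.

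We claim that the greatest element $Z$ of any class lies in $L_0$. Suppose not, and follow a path from $Z$ to the top of $L$. Let $q$ be the target of its first move with $y>0$. Just before this move, the graded root at $q$ has a negative coefficient on $e_1$. By Lemma~\ref{lem:label}, a move with $y=0$ creates a bump for which this coefficient is zero, and it preserves this coefficient at the other bumps. Hence $q$ is already a bump of $Z$, and $\rho_Z(q)$ has a negative coefficient on $e_1$.

By Lemma~\ref{lem:positive}, the crosses of $Z$ before $q$, followed by $s_q$, do not form a reduced word. The exchange property gives a cross $p<q$ such that $(Z\setminus\{p\})\cup\{q\}$ also represents $\bw$. Since $\rho_Z(q)\notin xE_1$, Lemma~\ref{lem:flip} provides a move from $Z$ with target $q$. This move has $y>0$, which contradicts the choice of $Z$. The claim follows, and so $L/\Theta\cong L_0$.

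Now let $P\lessdot P'$, and put $X=\{Z:Z\wedge P'=P\}$. If this edge is not contracted, then $X$ consists of the $Z\ge P$ such that $Z\wedge P'$ is congruent to $P$. This set is closed under joins, because $L/\Theta$ is semidistributive.

If the edge is contracted, then $P\in L_1$. For $Z\in L_0$ with $Z\ge P$, the elements $Z=Z\vee P$ and $Z\vee P'$ are congruent and lie in $L_0$. They are therefore equal, and $Z\notin X$. Thus $X\subseteq L_1$. If $P'\in L_1$, then $X$ is closed under joins because $L_1$ is semidistributive. If $P'\in L_0$, then $X=\{Z\in L_1:Z\ge P\}$, which is also closed under joins. By (F2), $L$ is semidistributive.

For congruence uniformity we use a height on edges, following the idea of \cite{CLM}. The \emph{height} of a move is the sum of the coefficients of its label, a positive number. Opposite edges have the same height, and an inner edge is strictly higher than the edges that force it.

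By semidistributivity, each edge $P\lessdot P'$ determines a least element $j$ with $j\vee P=P'$. This element is join-irreducible. It is the same for opposite edges, and for the edge $j_*\lessdot j$ it is $j$ itself.

Suppose that $j_*\lessdot j$ and $j'_*\lessdot j'$ generate the same congruence. By (F1), there are sequences of forcings from each of these edges to the other. The height must be constant along them, so they pass only between opposite edges. Hence $j=j'$. The dual statement follows from Theorem~\ref{thm:dual}.
\end{proof}

\section{Connections with Cambrian lattices and perspectives}\label{sec:connections}

Call $(p,q)$ a \emph{flip} of $P$ if $p$ is a cross, $q>p$ is a bump, and exchanging them preserves the braid. Every move is a flip. In the following situation, the other flips add no relation to the order.

\begin{Proposition}\label{prop:cambrian}
Let $Q=\cc Q'$ be alternating, where $\cc$ is now any word that contains each letter exactly once. Let $\bw$ be the braid of $Q'$. Then the order of $\Tam(Q,\bw)$ is the one generated by all flips.
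\end{Proposition}

\begin{proof}
For the subword formed by $Q'$, Lemma~\ref{lem:lift}(ii) gives $\Pi_{N+1}E_{N+1}=E_{|S|+1}=xE_1$. The same then holds for every $P\in\Tam(Q,\bw)$. By Lemma~\ref{lem:indep}, no bump of $P$ has its graded root in $xE_1$.

Given a flip $(p,q)$, Lemma~\ref{lem:flip} therefore yields a move $(r,q)$ with $r\ge p$. If $r>p$, the flip is this move followed by the flip $(p,r)$. We conclude by induction on $q-p$.
\end{proof}

Let $W$ be finite, let $\bw_0$ be the braid of its longest element, and let $Q'$ be the $\cc$-sorting word of $\bw_0^m$. Up to commutations, $\cc Q'$ is a prefix of $\cc\cc\cc\cdots$, so it is alternating. The flip order on the subwords for $\bw_0^m$ is, up to duality, the $m$-Cambrian lattice \cite{STW}. For $m=1$ it is the Cambrian lattice \cite{Cambrian,CLS,PS}. So Theorem~\ref{thm:lattice} contains the lattice property of these families as well.

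The hypotheses of our theorems cannot be dropped, even for $W$ of type $A_2$ with generators $s,t$. Take first the non-alternating word $Q=sttst$ and $\bw=sts$. The subwords are $124$, $134$, $245$ and $345$, and the moves are
\[
124\to134\to345,\qquad 245\to345 .
\]
There are two minimal elements, so Theorem~\ref{thm:lattice} fails.

Take next $Q=ststst$ and the non-reduced braid $\bw=stst$. If we name each of the seven subwords by its bumps, the moves are
\[
56\to45\to34\to23\to12,\qquad 56\to26\to23,\qquad 45\to15\to12 .
\]
Here $15\vee34=15\vee26=12$, whereas $15\vee(34\wedge26)=15$. This lattice is not semidistributive, so Theorem~\ref{thm:uniform} fails.

Several questions remain open. Theorem~\ref{thm:partition} is an analogue of the partition by canopies in \cite{PRV}, but we have not derived that partition from it. Our construction does not claim to cover the framing lattices of \cite{vBC}, and a common generalization would be welcome. Finally, the order on reduced pipe dreams can be read from tableaux \cite{ADMNT,BMM}. We have no such coordinatewise criterion for general $\Tam(Q,\bw)$. It would be a natural first step towards counting the intervals of these lattices.

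\begin{thebibliography}{99}

\bibitem{ADMNT} I.~Axelrod-Freed, C.~Defant, H.~Mularczyk, S.~Nguyen and K.~Tung. Chute move posets are lattices. arXiv:2507.13214.

\bibitem{vBC} M.~von Bell and C.~Ceballos. Framing lattices and flow polytopes. arXiv:2512.20575.

\bibitem{BB} N.~Bergeron and S.~Billey. RC-graphs and Schubert polynomials. \emph{Experiment. Math.} 2 (1993), 257--269.

\bibitem{BCCP} N.~Bergeron, N.~Cartier, C.~Ceballos and V.~Pilaud. Lattices of acyclic pipe dreams. \emph{Algebr. Comb.} 8 (2025), 817--856.

\bibitem{BMM} S.~Billey, C.~McCausland and C.~Minnerath. A proof of Rubey's lattice conjecture. arXiv:2507.18852.

\bibitem{BjBr} A.~Bj\"orner and F.~Brenti. \emph{Combinatorics of Coxeter groups}. Springer, 2005.

\bibitem{CLM} N.~Caspard, C.~Le Conte de Poly-Barbut and M.~Morvan. Cayley lattices of finite Coxeter groups are bounded. \emph{Adv. in Appl. Math.} 33 (2004), 71--94.

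\bibitem{CLS} C.~Ceballos, J.-P.~Labb\'e and C.~Stump. Subword complexes, cluster complexes, and generalized multi-associahedra. \emph{J. Algebraic Combin.} 39 (2014), 17--51.

\bibitem{CPS} C.~Ceballos, A.~Padrol and C.~Sarmiento. The $\nu$-Tamari lattice via $\nu$-trees, $\nu$-bracket vectors, and subword complexes. \emph{Electron. J. Combin.} 27 (2020), Paper 1.14.

\bibitem{Foundations} P.~Dehornoy, F.~Digne, E.~Godelle, D.~Krammer and J.~Michel. \emph{Foundations of Garside theory}. European Mathematical Society, 2015.

\bibitem{FJN} R.~Freese, J.~Je\v zek and J.~B.~Nation. \emph{Free lattices}. American Mathematical Society, 1995.

\bibitem{Garside} F.~A.~Garside. The braid group and other groups. \emph{Quart. J. Math. Oxford} 20 (1969), 235--254.

\bibitem{KM} A.~Knutson and E.~Miller. Subword complexes in Coxeter groups. \emph{Adv. Math.} 184 (2004), 161--176.

\bibitem{PS} V.~Pilaud and C.~Stump. EL-labelings and canonical spanning trees for subword complexes. arXiv:1210.1435.

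\bibitem{PRV} L.-F.~Pr\'eville-Ratelle and X.~Viennot. An extension of Tamari lattices. arXiv:1406.3787.

\bibitem{Cambrian} N.~Reading. Cambrian lattices. \emph{Adv. Math.} 205 (2006), 313--353.

\bibitem{Regions} N.~Reading. Lattice theory of the poset of regions. In \emph{Lattice theory: special topics and applications}, vol.~2. Birkh\"auser, 2016.

\bibitem{Rubey} M.~Rubey. Maximal $0$--$1$-fillings of moon polyominoes with restricted chain lengths and rc-graphs. \emph{Adv. in Appl. Math.} 48 (2012), 290--305.

\bibitem{Squier} C.~C.~Squier. The Burau representation is unitary. \emph{Proc. Amer. Math. Soc.} 90 (1984), 199--202.

\bibitem{STW} C.~Stump, H.~Thomas and N.~Williams. Cataland: why the Fuss? arXiv:1503.00710.

\end{thebibliography}

\end{document}
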